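\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\nL}[1]{\Vert #1\Vert_{L^{2}}}
\newcommand{\nH}[1]{\Vert #1\Vert_{H_{0}^{1}}}
\newcommand{\nP}[1]{\Vert #1\Vert_{L^{p}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{A short proof of the existence and characterization of attractors for a nonlocal reaction-diffusion equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Caballero, Mar\'{\i}n-Rubio and Valero on the global attractor of a reaction-diffusion equation whose diffusion coefficient is a function of the Dirichlet integral.

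First, we use one elliptic inequality to obtain both the existence and the compactness of solutions. Second, we check directly that the bounded complete trajectories form the global attractor, for regular and for strong solutions alike. Third, we show that these trajectories approach the stationary points in both time directions. No cases have to be distinguished, and the earlier restrictions on the growth of the diffusion coefficient, on the derivative or the exponent of the reaction term, and on the boundedness of the force are not needed.
\end{abstract}

\section{Introduction}

In many models of diffusion, the speed at which a quantity spreads depends on its state in the whole domain. A typical example is a population whose mobility varies with its total size. This leads to diffusion coefficients of the form $a(l(u))$, with $l$ a linear functional, for which we refer to \cite{CHM,CL}. A second family, studied in \cite{CVV,ZC}, has the coefficient $a(\nH{u}^{2})$ and the advantage of possessing an energy. Adding a reaction term, one arrives at the problem
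\begin{equation}
\left\{
\begin{array}{l}
u_{t}-a(\nH{u}^{2})\Delta u=f(u)+h(t)\quad\text{in }\Omega\times(0,\infty),\\
u=0\quad\text{on }\partial\Omega\times(0,\infty),\\
u(0)=u_{0}\quad\text{in }\Omega.
\end{array}
\right.  \label{P}
\end{equation}
Here $\Omega\subset\mathbb{R}^{n}$ is a smooth bounded open set, $a\geq m>0$ is continuous, and $f$ is continuous and dissipative with growth of order $p-1$ (see (\ref{f}) below). Solutions need not be unique.

For $h\in L^{2}(\Omega)$ independent of time, Caballero, Mar\'{\i}n-Rubio and Valero \cite{CMV} proved that the regular and the strong solutions of (\ref{P}) generate multivalued semiflows with a global attractor $\mathcal{A}$, compact in $H_{0}^{1}(\Omega)$ and bounded in $L^{p}(\Omega)$, and that
\begin{equation}
\mathcal{A}=M^{u}(\mathfrak{R})=M^{s}(\mathfrak{R}).  \label{main}
\end{equation}
In this formula $\mathfrak{R}$ is the set of stationary points, $M^{u}(\mathfrak{R})$ is its unstable set, and $M^{s}(\mathfrak{R})$ is its stable set within the bounded complete trajectories. They obtain (\ref{main}) under any one of the following hypotheses:
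\begin{enumerate}
\item $f\in C^{1}(\mathbb{R})$, $f'\leq\eta$ and $h\in L^{\infty}(\Omega)$;
\item $f\in C^{1}(\mathbb{R})$, $f'\leq\eta$, and $p\leq\frac{2n}{n-2}$ if $n\geq3$;
\item $p\leq\frac{2n-2}{n-2}$ if $n\geq3$.
\end{enumerate}
For regular solutions they also require $a(s)\leq M_{1}+M_{2}s$. Their theorem extends that of Kapustyan, Kasyanov and Valero \cite{KKV} for $a\equiv1$, $n=3$, $p=4$; for the classical single-valued theory see \cite{BV}. The proof in \cite{CMV} goes through a rescaling of time, four existence theorems, three compactness lemmas and the abstract theory of \cite{KKV,MV}. To make the energy continuous on the attractor, it uses either an $L^{\infty}$ bound or a Sobolev embedding.

Our aim is to prove this theorem by a single short argument, which uses none of the three hypotheses and no upper bound on $a$. It rests on two observations. First, a regular solution solves a scalar ordinary differential equation at almost every point of $\Omega$, so the energy equality follows from Fubini's theorem. Second, on sets where the gradient of the energy is bounded in $L^{2}(\Omega)$, the distance of $L^{2}(\Omega)$ controls that of $H_{0}^{1}(\Omega)\cap L^{p}(\Omega)$; this is inequality (\ref{key}). Limits are therefore strong in a space where the energy is of class $C^{1}$, and one passage to the limit serves for the existence of solutions, for the existence of the attractor and for its structure. The results are Theorems \ref{Exist}, \ref{Attr}, \ref{Struct} and \ref{Strong}. The complementary results of \cite{CMV} (uniqueness of weak solutions, connectedness, and bounds in $L^{\infty}$ and $H^{2}$, all under further hypotheses) are not needed, and we do not revisit them.

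Several of the tools are well known. Testing an elliptic equation with a monotone function of the unknown is classical \cite{BS}, and $L^{2p-2}$ estimates for attractors of local equations appear in \cite{ZYS}. We construct solutions by De Giorgi's minimizing movements, and (\ref{diss}) is a rough form of the variational inequality for convex gradient flows \cite{AGS}. Nonconvex gradient flows and their attractors are treated abstractly in \cite{RS,RSS}. The use of an energy inequality to obtain strong convergence at every time is taken from \cite{CMV} (see also \cite{Ball}). The use of the integrability of $\nL{u_{t}}^{2}$ to find stationary limit points, and the diagonal construction of complete trajectories, can be found in \cite{KKV}. We borrow these ideas, but invoke no result from these works.

\section{Existence of solutions}

We assume that
\begin{equation}
a\in C([0,\infty)),\qquad a(s)\geq m>0,  \label{a}
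\end{equation}
\begin{equation}
f\in C(\mathbb{R}),\qquad-\kappa-\alpha_{2}|s|^{p}\leq f(s)s\leq\kappa-\alpha_{1}|s|^{p},  \label{f}
\end{equation}
where $p\geq2$, $\alpha_{1},\alpha_{2}>0$ and $\kappa\geq0$, and that $h\in L^{2}(0,T;L^{2}(\Omega))$ for every $T>0$. The letters $c,C$ stand for positive constants depending only on $\Omega$, $a$ and $f$; any further dependence is indicated. Put $A(s)=\int_{0}^{s}a(r)dr$, $\mathcal{F}(s)=\int_{0}^{s}f(r)dr$ and $\beta=\alpha_{1}/(2p)$. By (\ref{f}),
\begin{equation}
|f(s)|\leq C(1+|s|^{p-1}),\qquad f(s)\sign s\leq C-\alpha_{1}|s|^{p-1},  \label{f2}
\end{equation}
\begin{equation}
-C(1+|s|^{p})\leq\mathcal{F}(s)\leq C-\beta|s|^{p}.  \label{F}
\end{equation}

We omit $\Omega$ from the names of the spaces, and write $(y,z)=\int_{\Omega}yz\,dx$, $\nH{z}=\nL{\nabla z}$, $q=p/(p-1)$ and
\[
D=H^{2}\cap H_{0}^{1},\qquad X=H_{0}^{1}\cap L^{p},\qquad N(z)=\nH{z}^{2}+\nP{z}^{p}.
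\]
With the norm $\nH{z}+\nP{z}$, the space $X$ is separable and reflexive. Its embedding in $L^{2}$ is compact and dense, so that $L^{2}\subset X^{\ast}$. Besides elementary functional analysis, we use three textbook facts.
\begin{itemize}
\item[(F1)] If $z\in H_{0}^{1}$ and $\Delta z\in L^{2}$, then $z\in D$ and $\Vert z\Vert_{H^{2}}\leq C\nL{\Delta z}$ \cite[Theorem 9.25]{Brezis}.
\item[(F2)] In $H_{0}^{1}$ and in $L^{p}$, weak convergence together with convergence of the norms implies strong convergence \cite[Proposition 3.32]{Brezis}.
\item[(F3)] If $u\in L^{2}(s,T;D)\cap H^{1}(s,T;L^{2})$, then $u\in C([s,T];H_{0}^{1})$ and $\nH{u}^{2}$ is absolutely continuous, with derivative $-2(\Delta u,u_{t})$ \cite[p.~102]{SY}.
\end{itemize}

The energy is the functional
\[
E(z)=\frac{1}{2}A(\nH{z}^{2})-\int_{\Omega}\mathcal{F}(z)dx,\qquad z\in X.
\]
It is bounded on bounded subsets of $X$, and it is coercive: $E\geq cN-C$. Since $z\mapsto f(z)$ is continuous from $L^{p}$ to $L^{q}$ by (\ref{f2}), we have $E\in C^{1}(X)$ and
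\[
E'(z)=-a(\nH{z}^{2})\Delta z-f(z)\in X^{\ast}.
\]

\begin{definition}
\label{Def}A solution on an open interval $J$ is a function
\[
u\in C(J;L^{2})\cap L_{loc}^{\infty}(J;H_{0}^{1})\cap L_{loc}^{2}(J;D)\cap L_{loc}^{p}(J;L^{p})
\]
such that $\frac{d}{dt}(u,v)+\langle E'(u),v\rangle=(h,v)$ in $\mathcal{D}'(J)$ for every $v\in X$.

A regular solution of (\ref{P}) is a solution on $(0,\infty)$ which belongs to $C([0,\infty);L^{2})$. It is called strong if, for every $T>0$,
\[
u\in L^{\infty}(0,T;X)\cap L^{2}(0,T;D)\cap H^{1}(0,T;L^{2}).
\]
\end{definition}

These are the same classes as in \cite{CMV}; see Remark \ref{Same}. We begin with two properties of the energy.

\begin{lemma}
\label{Elliptic}Let $y,z\in X$ be such that $E'(y),E'(z)\in L^{2}$. Then $z\in D$ and
\begin{equation}
\nL{\Delta z}+\nL{\,|z|^{p-1}}\leq C(1+\nL{E'(z)}),  \label{ell}
\end{equation}
\begin{equation}
N(y-z)\leq C\left(1+\nL{E'(y)}+\nL{E'(z)}\right)\nL{y-z}.  \label{key}
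\end{equation}
\end{lemma}

\begin{proof}
Let $g=E'(z)$ and $v_{k}=\min\{|z|^{p-1},k\}\sign z$. This is a bounded, Lipschitz and nondecreasing function of $z$ which vanishes at zero. Hence $v_{k}\in X$ and $\nabla z\cdot\nabla v_{k}\geq0$. Testing with $v_{k}$ and using (\ref{f2}), we find
\[
(g,v_{k})\geq-(f(z),v_{k})\geq\alpha_{1}\nL{v_{k}}^{2}-C\nL{v_{k}}.
\]
Thus $\nL{v_{k}}\leq C(1+\nL{g})$. By monotone convergence, $|z|^{p-1}$ obeys the same bound in $L^{2}$. Up to a constant, so do $f(z)$ and $\Delta z=-(g+f(z))/a(\nH{z}^{2})$. This gives (\ref{ell}), and $z\in D$ by (F1). Finally, for $w=y-z$,
\[
N(w)=(-\Delta w+|w|^{p-2}w,w)\leq\left(\nL{\Delta w}+\nL{\,|w|^{p-1}}\right)\nL{w},
\]
so (\ref{key}) follows from (\ref{ell}) for $y$ and for $z$.
\end{proof}

\begin{lemma}
\label{Lsc}If $z_{k}\rightharpoonup z$ in $X$, then $E(z)\leq\liminf E(z_{k})$. If in addition $\limsup E(z_{k})\leq E(z)$, then $z_{k}\rightarrow z$ in $X$.
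\end{lemma}

\begin{proof}
We write
\[
E(z)=\frac{m}{2}\nH{z}^{2}+\beta\nP{z}^{p}+\frac{1}{2}\int_{0}^{\nH{z}^{2}}(a(r)-m)dr+\int_{\Omega}\left(-\mathcal{F}(z)-\beta|z|^{p}\right)dx.
\]
Each term is lower semicontinuous along $z_{k}$. Indeed, the first three are continuous nondecreasing functions of a norm, and Fatou's lemma applies to the fourth by (\ref{F}), because $z_{k}\rightarrow z$ in $L^{2}$. If $\limsup E(z_{k})\leq E(z)$, each term must therefore converge to its value at $z$, and we conclude by (F2).
\end{proof}

Next we show that every solution satisfies the energy equality.

\begin{lemma}
\label{Energy}Let $u$ be a solution on $J$. Then $u_{t}\in L_{loc}^{2}(J;L^{2})$, $u(t)\in X$ for all $t\in J$, and for all $s<t$ in $J$
\begin{equation}
E(u(t))+\int_{s}^{t}\nL{u_{t}}^{2}dr=E(u(s))+\int_{s}^{t}(h,u_{t})dr.  \label{EE}
\end{equation}
In particular, $E(u(\cdot))$ is continuous and
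\begin{equation}
E(u(t))+\frac{1}{2}\int_{s}^{t}\nL{u_{t}}^{2}dr\leq E(u(s))+\frac{1}{2}\int_{s}^{t}\nL{h}^{2}dr.  \label{EI}
\end{equation}
\end{lemma}

\begin{proof}
Take $[s,T]\subset J$ with $u(s)\in X$, which is the case for a.a. $s$. On $Q=(s,T)\times\Omega$ the equation reads $u_{t}=f(u)+g$, where
\[
g=a(\nH{u}^{2})\Delta u+h\in L^{2}(Q),\qquad f(u)\in L^{q}(Q).
\]
Hence, for every $t\in[s,T]$, we may represent $u(t)$ by $u(s,x)+\int_{s}^{t}u_{t}(r,x)dr$. By Fubini's theorem, for a.a. $x$ the function $u(\cdot,x)$ is then absolutely continuous and solves the scalar equation $u_{t}=f(u)+g(\cdot,x)$, with $g(\cdot,x)\in L^{2}(s,T)$. As $u(\cdot,x)$ is bounded, $u_{t}(\cdot,x)\in L^{2}(s,T)$. Multiplying the scalar equation by $u_{t}$ gives
\begin{equation}
\int_{s}^{t}u_{t}^{2}dr=\mathcal{F}(u(t,x))-\mathcal{F}(u(s,x))+\int_{s}^{t}gu_{t}\,dr.  \label{ode}
\end{equation}
Since $\mathcal{F}\leq C$, Young's inequality yields
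\[
\frac{1}{2}\int_{s}^{T}u_{t}^{2}dr\leq C-\mathcal{F}(u(s,x))+\frac{1}{2}\int_{s}^{T}g^{2}dr.
\]
The right-hand side is integrable over $\Omega$, so $u_{t}\in L^{2}(Q)$. Now (\ref{ode}) shows that $\mathcal{F}(u(t))\in L^{1}$, and so $u(t)\in L^{p}$ by (\ref{F}). By (F3), $u(t)\in H_{0}^{1}$ and
\[
(g,u_{t})=-\frac{1}{2}\frac{d}{dt}A(\nH{u}^{2})+(h,u_{t}).
\]
Integrating (\ref{ode}) over $\Omega$, we obtain (\ref{EE}) for a.a. $s$ and all $t>s$. Subtracting two such equalities removes the restriction on $s$.
\end{proof}

\begin{lemma}
\label{Bounds}Let $u$ be a solution on $(0,\infty)$ and let $\phi\in X$. Then
\begin{equation}
\frac{d}{dt}\nL{u-\phi}^{2}+cN(u)\leq C_{\phi}(1+\nL{h}^{2})\quad\text{for a.a. }t>0.  \label{diss}
\end{equation}
If $u$ is regular and $\nL{u(0)}\leq R$, then for $0<\varepsilon<T$
\begin{equation}
\sup_{\varepsilon\leq t\leq T}N(u(t))+\int_{\varepsilon}^{T}\nL{u_{t}}^{2}dt\leq C(R,\varepsilon,T,h).  \label{smooth}
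\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{Energy}, $\frac{1}{2}\frac{d}{dt}\nL{u-\phi}^{2}=\langle h-E'(u),u-\phi\rangle$. Writing $r=\nH{u}$, we have
\begin{align*}
a(r^{2})(\nabla u,\nabla(u-\phi))&\geq a(r^{2})\,r\,(r-\nH{\phi})\geq\frac{m}{2}r^{2}-C_{\phi},\\
-(f(u),u-\phi)&\geq\alpha_{1}\nP{u}^{p}-C_{\phi}(1+\nP{u}^{p-1})\geq\frac{\alpha_{1}}{2}\nP{u}^{p}-C_{\phi},\\
(h,u-\phi)&\leq\frac{m}{4}r^{2}+C_{\phi}(1+\nL{h}^{2}).
\end{align*}
In the first line we used $a\geq m$ when $r\geq2\nH{\phi}$, and the continuity of $a$ otherwise. This proves (\ref{diss}).

For a regular solution, integrating (\ref{diss}) with $\phi=0$ over $(0,\varepsilon)$ provides a time $s\in(0,\varepsilon)$ at which $N(u(s))$, and hence $E(u(s))$, is at most $C(R,\varepsilon,h)$. Then (\ref{EI}) and the coercivity of $E$ give (\ref{smooth}).
\end{proof}

The next lemma is the only place where we pass to the limit in the equation. It involves two sequences, so as to cover time discretizations as well as exact solutions.

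\begin{lemma}
\label{Limit}Let $I\subset[0,\infty)$ be a compact interval, and let $u_{k}$ be bounded in $L^{\infty}(I;X)\cap H^{1}(I;L^{2})$. Suppose that $v_{k}\in L^{\infty}(I;X)$ and
\[
(u_{k})_{t}+E'(v_{k})=h_{k}\quad\text{a.e. in }I,
\]
where $u_{k}-v_{k}\rightarrow0$ and $h_{k}\rightarrow h$ in $L^{2}(I;L^{2})$. Then, along a subsequence, $u_{k}\rightarrow u$ in $C(I;L^{2})$ and $v_{k}(t)\rightarrow u(t)$ in $X$ for a.a. $t$. Moreover,
\[
u\in L^{\infty}(I;X)\cap L^{2}(I;D)\cap H^{1}(I;L^{2}),\qquad u_{t}+E'(u)=h\quad\text{a.e. in }I.
\]
\end{lemma}

\begin{proof}
By the Ascoli--Arzel\`{a} theorem, a subsequence of $u_{k}$ converges in $C(I;L^{2})$, and weakly in $H^{1}(I;L^{2})$, to some $u\in L^{\infty}(I;X)$. Hence $v_{k}\rightarrow u$ and $E'(v_{k})\rightharpoonup h-u_{t}$ in $L^{2}(I;L^{2})$. By (\ref{key}) and the Cauchy--Schwarz inequality,
\[
\int_{I}N(v_{k}-v_{l})dt\rightarrow0\quad\text{as }k,l\rightarrow\infty.
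\]
So $v_{k}\rightarrow u$ in $L^{2}(I;X)$ and, along a further subsequence, $v_{k}(t)\rightarrow u(t)$ in $X$ for a.a. $t$. For each $v\in X$, the functions $\langle E'(v_{k}),v\rangle$ now converge a.e. to $\langle E'(u),v\rangle$, and weakly in $L^{2}(I)$ to $(h-u_{t},v)$. The two limits agree and $X$ is separable, so $E'(u)=h-u_{t}$ a.e. Finally, (\ref{ell}) gives $u\in L^{2}(I;D)$.
\end{proof}

\begin{proposition}
\label{Compact}Let $u_{k}$ be regular solutions with $u_{k}(0)$ bounded in $L^{2}$. Then there is a solution $u$ on $(0,\infty)$ such that, along a subsequence,
\[
u_{k}(t)\rightarrow u(t)\quad\text{in }X\text{ for every }t>0.
\]
If $u_{k}(0)\rightarrow u_{0}$ in $L^{2}$, then $u$ is a regular solution with $u(0)=u_{0}$.
\end{proposition}

\begin{proof}
By (\ref{smooth}), Lemma \ref{Limit} applies on each interval $[1/j,j]$, with $v_{k}=u_{k}$ and $h_{k}=h$. A diagonal subsequence thus converges to a solution $u$ on $(0,\infty)$, weakly in $X$ at every positive time and strongly in $X$ at almost every time. Fix $t>0$, and let $s<t$ be a time of strong convergence. By (\ref{EI}),
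\[
\limsup_{k\rightarrow\infty}E(u_{k}(t))\leq E(u(s))+\frac{1}{2}\int_{s}^{t}\nL{h}^{2}dr.
\]
As $s\uparrow t$, the right-hand side tends to $E(u(t))$ by Lemma \ref{Energy}. Hence $u_{k}(t)\rightarrow u(t)$ in $X$ by Lemma \ref{Lsc}.

Suppose that $u_{k}(0)\rightarrow u_{0}$. Integrating (\ref{diss}) for $u_{k}$ and letting $k\rightarrow\infty$, we get
\begin{equation}
\nL{u(t)-\phi}^{2}\leq\nL{u_{0}-\phi}^{2}+C_{\phi}\int_{0}^{t}(1+\nL{h}^{2})dr\quad\text{for all }\phi\in X.  \label{init}
\end{equation}
Therefore $\limsup_{t\downarrow0}\nL{u(t)-u_{0}}\leq2\nL{u_{0}-\phi}$, which is arbitrarily small because $X$ is dense in $L^{2}$.
\end{proof}

\begin{theorem}
\label{Exist}Assume (\ref{a}), (\ref{f}) and $h\in L^{2}(0,T;L^{2})$ for all $T>0$. Then problem (\ref{P}) has a strong solution for every $u_{0}\in X$, and a regular solution for every $u_{0}\in L^{2}$.
\end{theorem}

\begin{proof}
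Let $u_{0}\in X$ and $\tau=1/k$, and let $h^{j}$ be the mean of $h$ over $I_{j}=((j-1)\tau,j\tau]$. Starting from $z_{0}=u_{0}$, choose for $z_{j}$ a minimizer over $X$ of
\[
z\mapsto E(z)+\frac{1}{2\tau}\nL{z-z_{j-1}-\tau h^{j}}^{2}.
\]
It exists by coercivity and Lemma \ref{Lsc}. The Euler equation and comparison with $z=z_{j-1}$ give
\begin{equation}
\frac{z_{j}-z_{j-1}}{\tau}+E'(z_{j})=h^{j},\qquad E(z_{j})+\frac{\tau}{2}\nL{E'(z_{j})}^{2}\leq E(z_{j-1})+\frac{\tau}{2}\nL{h^{j}}^{2}.  \label{euler}
\end{equation}
Let $u_{k}$ be the piecewise affine function with $u_{k}(j\tau)=z_{j}$, and put $v_{k}=z_{j}$, $h_{k}=h^{j}$ on $I_{j}$. Then $(u_{k})_{t}+E'(v_{k})=h_{k}$ and $\nL{u_{k}-v_{k}}\leq\tau\nL{(u_{k})_{t}}$ a.e. For each $T\in\mathbb{N}$ we have $h_{k}\rightarrow h$ in $L^{2}(0,T;L^{2})$, and summing the inequalities in (\ref{euler}) shows that $u_{k}$ is bounded in $L^{\infty}(0,T;X)\cap H^{1}(0,T;L^{2})$. Lemma \ref{Limit} and a diagonal argument in $T$ yield a strong solution with $u(0)=u_{0}$.

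If $u_{0}\in L^{2}$, we apply Proposition \ref{Compact} to strong solutions whose initial values converge to $u_{0}$ in $L^{2}$.
\end{proof}

\begin{remark}
\label{Same}\upshape
In \cite{CMV}, regular solutions are required to lie in $L^{\infty}(0,T;L^{2})\cap L^{2}(0,T;H_{0}^{1})\cap L^{p}(0,T;L^{p})$ instead of $C([0,T];L^{2})$. We check that the two definitions agree. Our solutions have this integrability by (\ref{diss}). Conversely, let $u$ be regular in the sense of \cite{CMV}. For $t>0$ it is continuous in $L^{q}$ by the equation, and locally bounded in $H_{0}^{1}$, hence continuous in $L^{2}$. Choose $s_{j}\downarrow0$ such that $u(s_{j})$ has a weak limit $u_{0}$ in $L^{2}$. The Dirichlet resolvent $S_{\delta}=(1-\delta\Delta)^{-1}$ is compact and self-adjoint in $L^{2}$, is a contraction in $L^{p}$, and satisfies $(\Delta z,S_{\delta}z)\leq0$ for $z\in D$. Thus
\[
\frac{d}{dt}(u,S_{\delta}u)\leq2\Vert f(u)+h\Vert_{L^{q}}\nP{u}=:b(t),\qquad b\in L^{1}(0,T).
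\]
Integrate over $(s_{j},t)$, let $j\rightarrow\infty$ and then $\delta\downarrow0$. This gives $\nL{u(t)}^{2}\leq\nL{u_{0}}^{2}+\int_{0}^{t}b\,dr$, so $u(s_{j})\rightarrow u_{0}$ strongly. Integrating (\ref{diss}) over $(s_{j},t)$ now gives (\ref{init}) in the limit, and hence continuity at $t=0$.

The semiflow of \cite{CMV} is built from the regular solutions with $u_{t}\in L^{2}(\varepsilon,T;L^{2})$ for all $0<\varepsilon<T$. By Lemma \ref{Energy}, this is no restriction.
\end{remark}

\section{Existence and structure of attractors}

From now on $h\in L^{2}$ does not depend on time. For $u_{0}\in L^{2}$ and $u_{0}\in X$, respectively, we put
\begin{align*}
G_{r}(t,u_{0})&=\{u(t):u\text{ is a regular solution, }u(0)=u_{0}\},\\
G_{s}(t,u_{0})&=\{u(t):u\text{ is a strong solution, }u(0)=u_{0}\}.
\end{align*}
These sets are nonempty by Theorem \ref{Exist}. Both classes of solutions are stable under forward translations, so both maps are multivalued semiflows, that is, $G(0,z)=\{z\}$ and $G(t+s,z)\subset G(t,G(s,z))$.

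Let $\dist_{Y}$ denote the Hausdorff semidistance in a metric space $Y$. A global attractor of a semiflow $G$ on $Y$ is a set $\mathcal{A}$ such that $\mathcal{A}\subset G(t,\mathcal{A})$ for all $t\geq0$, and $\dist_{Y}(G(t,B),\mathcal{A})\rightarrow0$ as $t\rightarrow+\infty$ for every bounded set $B$. A compact global attractor lies in every closed attracting set $Z$, since $\dist_{Y}(\mathcal{A},Z)\leq\dist_{Y}(G(t,\mathcal{A}),Z)\rightarrow0$. In particular, it is unique.

\subsection{Regular solutions}

A complete trajectory is a map $\gamma:\mathbb{R}\rightarrow L^{2}$ such that $\gamma(s+\cdot)|_{[0,\infty)}$ is a regular solution for every $s$; in other words, it is a solution on $\mathbb{R}$. Let $\mathbb{F}$ be the set of complete trajectories, and $\mathbb{K}$ the set of those which are bounded in $L^{2}$. We define
\begin{equation}
\mathcal{A}=\{\gamma(0):\gamma\in\mathbb{K}\}=\{\gamma(t):\gamma\in\mathbb{K},\ t\in\mathbb{R}\}.  \label{defA}
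\end{equation}
By (\ref{diss}) with $\phi=0$ and the inequalities of Poincar\'{e} and Gronwall, there are $\mu,\rho>0$ such that every regular solution satisfies
\begin{equation}
\nL{u(t)}^{2}\leq e^{-\mu t}\nL{u(0)}^{2}+\rho^{2}.  \label{absorb}
\end{equation}
Sending the initial time to $-\infty$, we see that $\nL{z}\leq\rho$ for all $z\in\mathcal{A}$.

\begin{lemma}
\label{Shift}Let $u_{k}$ be regular solutions with $u_{k}(0)$ bounded in $L^{2}$, and let $t_{k}\rightarrow+\infty$. Then there is $\gamma\in\mathbb{K}$ such that, along a subsequence, $u_{k}(t_{k}+t)\rightarrow\gamma(t)$ in $X$ for every $t\in\mathbb{R}$. In particular, every sequence $\gamma_{k}\in\mathbb{K}$ has a subsequence which converges in $X$, at every time, to an element of $\mathbb{K}$.
\end{lemma}

\begin{proof}
For $j\in\mathbb{N}$ and $k$ large, the functions $u_{k}(t_{k}-j+\cdot)$ are regular solutions, and their initial values are bounded by (\ref{absorb}). Proposition \ref{Compact} and a diagonal argument give a limit $\gamma$ which is a solution on every interval $(-j,\infty)$. By (\ref{absorb}), $\nL{\gamma(t)}\leq\rho$ for all $t$. For the last assertion, take $u_{k}=\gamma_{k}(\cdot-k)$ and $t_{k}=k$.
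\end{proof}

\begin{theorem}
\label{Attr}Assume (\ref{a}), (\ref{f}) and $h\in L^{2}$. Then $\mathcal{A}$ is the global attractor of $G_{r}$ in $L^{2}$. It is nonempty and compact in $X=H_{0}^{1}\cap L^{p}$, and for every set $B$ bounded in $L^{2}$
\begin{equation}
\dist_{X}(G_{r}(t,B),\mathcal{A})\rightarrow0\quad\text{as }t\rightarrow+\infty.  \label{attract}
\end{equation}
\end{theorem}

\begin{proof}
By Lemma \ref{Shift}, every sequence $y_{k}\in G_{r}(t_{k},B)$ with $t_{k}\rightarrow+\infty$ has a subsequence converging in $X$ to a point of $\mathcal{A}$. Hence $\mathcal{A}\neq\emptyset$ and (\ref{attract}) holds. The last assertion of that lemma shows that $\mathcal{A}$ is compact in $X$. Finally, $\gamma(0)\in G_{r}(t,\gamma(-t))$ for $\gamma\in\mathbb{K}$, so $\mathcal{A}\subset G_{r}(t,\mathcal{A})$.
\end{proof}

The set of stationary points is
\[
\mathfrak{R}=\{z\in D:-a(\nH{z}^{2})\Delta z=f(z)+h\text{ in }L^{2}\}.
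\]
If $z\in\mathfrak{R}$, then $f(z)z\in L^{1}$, so $z\in L^{p}$ by (\ref{f}). Thus $\mathfrak{R}$ consists exactly of the values of the constant solutions, and $\mathfrak{R}\subset\mathcal{A}$. Let
\begin{align*}
M^{s}(\mathfrak{R})&=\{\gamma(0):\gamma\in\mathbb{K},\ \dist_{L^{2}}(\gamma(t),\mathfrak{R})\rightarrow0\text{ as }t\rightarrow+\infty\},\\
M^{u}(\mathfrak{R})&=\{\gamma(0):\gamma\in\mathbb{F},\ \dist_{L^{2}}(\gamma(t),\mathfrak{R})\rightarrow0\text{ as }t\rightarrow-\infty\}.
\end{align*}

\begin{theorem}
\label{Struct}Assume (\ref{a}), (\ref{f}) and $h\in L^{2}$. Then $\dist_{X}(\gamma(t),\mathfrak{R})\rightarrow0$ as $t\rightarrow\pm\infty$ for every $\gamma\in\mathbb{K}$, and
\[
\mathcal{A}=M^{u}(\mathfrak{R})=M^{s}(\mathfrak{R}).
\]
The same holds if $M^{u}(\mathfrak{R})$ and $M^{s}(\mathfrak{R})$ are defined with the distance of $H_{0}^{1}$ or of $X$, or with $\mathbb{K}$ in place of $\mathbb{F}$.
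\end{theorem}

\begin{proof}
Let $\gamma\in\mathbb{K}$. The functional $L(z)=E(z)-(h,z)$ is bounded on $\mathcal{A}$, and by (\ref{EE})
\[
\int_{s}^{t}\nL{\gamma_{t}}^{2}dr=L(\gamma(s))-L(\gamma(t)).
\]
Hence $\gamma_{t}\in L^{2}(\mathbb{R};L^{2})$. Let $|t_{k}|\rightarrow\infty$. By Lemma \ref{Shift}, a subsequence of $\gamma(t_{k}+\cdot)$ converges in $X$, at every time, to some $\xi\in\mathbb{K}$. For $s<t$,
\[
\nL{\xi(t)-\xi(s)}^{2}\leq(t-s)\lim_{k\rightarrow\infty}\int_{t_{k}+s}^{t_{k}+t}\nL{\gamma_{t}}^{2}dr=0.
\]
So $\xi$ is constant, and along this subsequence $\gamma(t_{k})\rightarrow\xi(0)\in\mathfrak{R}$ in $X$. This proves the first assertion, and with it $\mathcal{A}\subset M^{u}(\mathfrak{R})\cap M^{s}(\mathfrak{R})$ for each version of the definitions.

The inclusion $M^{s}(\mathfrak{R})\subset\mathcal{A}$ is immediate from (\ref{defA}). If $\gamma\in\mathbb{F}$ approaches the bounded set $\mathfrak{R}$ as $t\rightarrow-\infty$, then it is bounded in $L^{2}$ on some half-line $(-\infty,t_{0}]$, and by (\ref{absorb}) on all of $\mathbb{R}$. Therefore $M^{u}(\mathfrak{R})\subset\mathcal{A}$.
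\end{proof}

\begin{remark}
\upshape
Suppose, as in the uniqueness theorem of \cite{CMV}, that $f\in C^{1}(\mathbb{R})$, $f'\leq\eta$ and $s\mapsto a(s^{2})s$ is nondecreasing. Then $E+\frac{\eta}{2}\nL{\cdot}^{2}$ is convex, so any two regular solutions satisfy $\frac{d}{dt}\nL{u-v}^{2}\leq2\eta\nL{u-v}^{2}$. Hence $G_{r}$ is a continuous semigroup, and (\ref{defA}) gives $G_{r}(t,\mathcal{A})=\mathcal{A}$. The single-valued case is thus included in the theorems above.
\end{remark}

\subsection{Strong solutions}

We give the phase space $X$ of $G_{s}$ either its own norm or, as in \cite{CMV}, the metric of $H_{0}^{1}$. When $H_{0}^{1}\subset L^{p}$, both choices give the space $H_{0}^{1}$.

\begin{theorem}
\label{Strong}Assume (\ref{a}), (\ref{f}) and $h\in L^{2}$. For either metric, the set $\mathcal{A}$ in (\ref{defA}) is the compact global attractor of $G_{s}$, and $G_{s}(t,\mathcal{A})=\mathcal{A}$ for all $t\geq0$. The complete trajectories formed by strong solutions are the elements of $\mathbb{F}$, and the bounded ones are the elements of $\mathbb{K}$. Consequently, (\ref{main}) holds for $G_{s}$ as well.
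\end{theorem}

\begin{proof}
By (\ref{smooth}), the restriction of any $\gamma\in\mathbb{F}$ to a half-line $[s,\infty)$ is a strong solution after translation, and strong solutions are regular. Also, every $\gamma\in\mathbb{K}$ stays in $\mathcal{A}$, so it is bounded in $X$. This identifies the trajectories and shows that $\mathcal{A}\subset G_{s}(t,\mathcal{A})$. A set $B$ which is bounded in either metric is bounded in $L^{2}$, and $G_{s}(t,B)\subset G_{r}(t,B)$. Thus attraction and compactness follow from Theorem \ref{Attr}, and (\ref{main}) follows from Theorem \ref{Struct}.

Finally, let $u$ be a strong solution with $u(0)=\gamma(0)$, where $\gamma\in\mathbb{K}$. The function equal to $\gamma$ for $t\leq0$ and to $u$ for $t\geq0$ belongs to $L_{loc}^{\infty}(\mathbb{R};X)\cap L_{loc}^{2}(\mathbb{R};D)\cap H_{loc}^{1}(\mathbb{R};L^{2})$. It satisfies the equation a.e., and it is bounded in $L^{2}$ by (\ref{absorb}). Hence it lies in $\mathbb{K}$, and $G_{s}(t,\mathcal{A})\subset\mathcal{A}$.
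\end{proof}

\end{document}
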